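\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\Wt}{\widetilde{\mathcal W}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\gv}{\nabla^{\mathrm v}}
\newcommand{\gd}{\nabla^{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{\bf Brownian motion on the space of graphons\\ from Glauber dynamics}
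\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every probability measure $\Pi$ on the space of graphons has a
canonical Brownian motion, and that this process is the scaling limit of the
Glauber dynamics of the exchangeable random graph directed by $\Pi$. The
dynamics flips single edges and may also resample vertices. No assumption is
made on $\Pi$. Brownian motion is defined through the Cheeger energy of a
Fisher--Rao distance between graphons. We prove that this energy is always a
Dirichlet form with the subgraph densities as a core, and that subgraph
densities compute the distance through an exact duality formula. When vertices
are resampled, the relaxation time of the finite chain converges to the
Poincar\'e constant of $\Pi$, and obeys an explicit bound for every graph size.
We also characterise the laws $\Pi$ for which the limit actually moves, and
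obtain exponentially ergodic diffusions whose support is the entire space of
graphons.
\end{abstract}

\section{Introduction}

This paper proves an invariance principle for dense random graphs. We first
construct Brownian motion on the space of graphons, relative to an arbitrary
reference measure (Theorem~\ref{thm:BM}). We then show that the Glauber dynamics
of \emph{every} infinitely exchangeable random graph converges to such a
Brownian motion (Theorem~\ref{thm:limit}), and compare the two spectra
(Theorem~\ref{thm:spec}). Finally, no other sequence of random graphs with the
same limit has a faster Glauber dynamics (Theorem~\ref{thm:max}).

\subsection{Background}

A Markov chain on graphs with $n$ vertices involves about $n^2/2$ edges, and
its noise usually averages out as $n\to\infty$. Following work of
Crane~\cite{Crane}, Athreya, den Hollander and R\"ollin~\cite{AHR} set out to
build a theory of graphon-valued processes in which the noise survives. They
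obtained diffusions by attaching genetic types to the vertices and letting the
type frequencies perform a Wright--Fisher or Fleming--Viot diffusion.

Further diffusions have since been derived from genealogies~\cite{GHKW}, from a
voter model on a co-evolving graph~\cite{AHR2}, and from vertex duplication and
deletion~\cite{FR}. Each of these constructions treats a particular family of
models, in which the noise comes from vertices copying one another. Chains that
act on edges have mainly led to deterministic flows~\cite{GHSS,APST}. For
instance, the modified Metropolis chain of~\cite{APST} has a diffusion limit for
a fixed number of communities, and this limit becomes deterministic as the
number of communities grows.

The closest precedents for our limit theorem concern chains that delete and
reinsert one element of a random structure. These were studied for partitions by
Borodin and Olshanski~\cite{BO} and Petrov~\cite{Petrov}, for the Dirichlet
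process by Favaro, Ruggiero and Walker~\cite{FRW}, and for binary sequences by
Gnedin~\cite{Gnedin}. The general framework of F\'eray and
Rivera-Lopez~\cite{FR} rests on a commutation relation between insertion and
deletion, which makes the generator explicitly diagonalisable. A general
exchangeable graph offers no such structure.

On the geometric side, Brownian motion on a metric measure space is defined
through the Cheeger energy~\cite{Cheeger,AGS}, provided that this energy is a
quadratic form. That it is quadratic for every reference measure was proved for
Wasserstein space by Fornasier, Savar\'e and Sodini~\cite{FSS}, and for
Hellinger--Kantorovich space by Dello Schiavo and Sodini~\cite{DS}. Their proofs
use optimal potentials of a convex transport problem. Distances between graphons
are instead given by non-convex matching problems, and we need a different
argument. Deterministic gradient flows for the $L^2$ distance between graphons
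were constructed in~\cite{OPST}.

\subsection{A short primer on Glauber dynamics}

Edge flips alone can produce a diffusion, if one waits for order $n^4$ updates.

\begin{example}
Let $p$ be uniform on $[0,1]$ and, given $p$, let $G$ be the Erd\H os--R\'enyi
graph $G(n,p)$. Put $N=\binom n2$. Redraw each pair of vertices at rate $N$ from
its conditional law given the rest of the graph. The value of $p$ is not
observed, so the pair becomes an edge with probability $(j+1)/(N+1)$ when $j$
other edges are present. The edge density is then a Moran model with mutation,
and converges to the diffusion with generator $p(1-p)f''+(1-2p)f'$.
\hfill$\square$
\end{example}

In general the limit cannot be read off from the size of the microscopic noise.

\begin{example}\label{ex:cantor}
Let $p$ now have any law carried by a closed nowhere dense set $C\subset(0,1)$.
The chain is still irreducible. In equilibrium, the martingale part of the edge
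density still has mean quadratic variation $2\E[p(1-p)]+o(1)$ per unit time.
Nevertheless, the limit is constant in time. Indeed, by
Theorem~\ref{thm:limit}, its Dirichlet form is the lower semicontinuous envelope
of $f\mapsto\E[p(1-p)f'(p)^2]$. This envelope vanishes, because the $C^1$
functions with $f'=0$ on $C$ are dense among the continuous functions on $C$.
\hfill$\square$
\end{example}

The drift can therefore cancel the noise. We will see that the extent of this
cancellation is determined by the metric geometry of the limiting law.

\subsection{Outline}

Section~\ref{sec:prelim} introduces the calculus on graphons, the dynamics and
the distance. The results are stated in Section~\ref{sec:main} and illustrated
in Section~\ref{sec:ex}. Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

Throughout, we fix constants $a\ge0$ and $b>0$, and a concave Lipschitz function
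$\phi\colon[0,1]\to[0,\infty)$ with $\phi(0)=\phi(1)=0$ and $\phi\not\equiv0$.
Such a function is bounded above and below by positive multiples of $p(1-p)$.
We write $N=\binom n2$ and use the convention $0/0=0$.

\subsection{Graphons}

A \emph{kernel} is a symmetric measurable $[0,1]$-valued function $W$ on the
square of a standard probability space. Unless stated otherwise, this space is
$[0,1]$ with Lebesgue measure. For a finite simple graph $F$, put
\[
t_F(W)=\int\prod_{ij\in E(F)}W(x_i,x_j)\prod_{i\in V(F)}dx_i .
\]
A \emph{graphon} $w$ is a class of kernels on which all $t_F$ agree. The space
$\Wt$ of graphons, with the topology generated by the $t_F$, is compact. It is
metrised by the cut distance, which is the infimum of
$\|W-W'\|_\square=\sup_{S,T}|\int_{S\times T}(W-W')|$ over measure-preserving
relabellings. A finite graph $G$ is identified with the class of its step kernel
$W_G$. The linear span $\cA$ of the $t_F$ is a dense subalgebra of $C(\Wt)$. See
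\cite{Lovasz} for these facts.

The random graph $G(n,W)$ on $[n]=\{1,\dots,n\}$ is obtained by drawing
independent uniform labels $x_1,\dots,x_n$, and joining $i$ and $j$
independently with probability $W(x_i,x_j)$. It converges to the class of $W$
almost surely.

Every probability measure $\Pi$ on $\Wt$ is the law of the class $w$ of a
jointly measurable random kernel $W$. We write $G_n=G(n,W)$, and denote the
unconditional law of $G_n$ by $\mu_n$. The sequences $(\mu_n)$ that arise in
this way are exactly the marginals of infinite exchangeable random
graphs~\cite{DJ}.

A kernel can be perturbed in two ways: the vertex measure can be replaced by
$(1+th(x))\,dx$ with $\int h=0$, and $W$ can be replaced by $W+tV$ with $V$
symmetric. Let $\partial_{h,V}$ denote the derivative at $t=0$. For $f\in\cA$,
\[
\partial_{h,V}f(W)=\int h\,\gv f+\iint V\,\gd f ,
\]
where the gradients are linear in $f$ and
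\begin{equation}\label{eq:grad}
\gv t_F(x)=\sum_{i\in V(F)}\bigl(t_F^{\,i\to x}(W)-t_F(W)\bigr),\qquad
\gd t_F(x,y)=\frac12\sum_{(i,j):\,ij\in E(F)}t_{F-ij}^{\,i\to x,\,j\to y}(W).
\end{equation}
A superscript $i\to x$ means that $x_i$ is set equal to $x$ instead of being
integrated. Define
\[
\Gamma(f)(W)=a\int(\gv f)^2+b\iint\phi(W)\,(\gd f)^2 .
\]
This quantity depends only on the class of $W$; see Lemma~\ref{lem:key}.

\subsection{Glauber dynamics}

Let $\nu$ be a law on the graphs with vertex set $[n]$. For a pair $e$, let
$q_e$ be the conditional probability under $\nu$ that $e$ is an edge, given all
other pairs. The \emph{Glauber dynamics} of $\nu$ is the continuous-time Markov
chain on the support of $\nu$ with the following moves.
\begin{itemize}
\item[\bf(E)] Each absent edge $e$ is added at rate $bN\phi(q_e)/(1-q_e)$, and
each present edge $e$ is deleted at rate $bN\phi(q_e)/q_e$.
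\item[\bf(V)] At rate $an$, each vertex $i$ has its neighbourhood redrawn from
the conditional law under $\nu$ given $G-i$.
\end{itemize}
The choice $\phi(p)=p(1-p)$ gives the heat-bath chain, and
$\phi(p)=\min(p,1-p)$ gives the Metropolis chain. For $a=0$, only single edges
are flipped. The chain is reversible for $\nu$, with Dirichlet form
\begin{equation}\label{eq:En}
\cE_\nu(g)=an\sum_i\E_\nu\bigl[\Var_\nu(g\mid G-i)\bigr]
+bN\sum_e\E_\nu\bigl[\phi(q_e)(\Delta_eg)^2\bigr],
\end{equation}
where $\Delta_eg(G)=g(G+e)-g(G-e)$. For $\nu=\mu_n$ we denote the form by
$\cE_n$ and the generator by $\cL_n$.

\subsection{The Fisher--Rao distance}

We measure a perturbation $(h,V)$ of $W$ by
\begin{equation}\label{eq:norm}
|(h,V)|_W^2=\frac1a\int h^2+\frac1b\iint\frac{V^2}{\phi(W)} .
\end{equation}
For $a=0$ this forces $h=0$. For $\phi(p)=p(1-p)$, the two integrals are the
Fisher information carried by one vertex and by one edge.

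A \emph{path} consists of probability densities $\rho_t(x)$ and kernels
$W_t(x,y)$ on $[0,1]$, for $0\le t\le1$, that are Lipschitz in $t$ uniformly in
$x$ and $y$. Its position at time $t$ is the class of $W_t$ on the space
$([0,1],\rho_t\,dx)$. Its length is the time integral of the norm
\eqref{eq:norm} of $(\dot\rho_t/\rho_t,\dot W_t)$, computed on that space. Let
$d(w,w')$ be the infimum of the total length of finite chains of paths that lead
from $w$ to $w'$.

Put $\theta(p)=\int_0^p\phi^{-1/2}$, which is H\"older continuous of order
$1/2$. If $W$ and $W'$ are kernels on the same space, then linear interpolation
between $\theta(W)$ and $\theta(W')$ gives
\begin{equation}\label{eq:dupper}
d(w,w')\le b^{-1/2}\|\theta(W)-\theta(W')\|_2\le C\|W-W'\|_1^{1/2}.
\end{equation}
For $a=0$, Minkowski's inequality shows that $d$ is $b^{-1/2}$ times the usual
unlabelled $L^2$ distance $\delta_2$ between $\theta(W)$ and $\theta(W')$. For
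the single-edge heat-bath chain with $b=1$, therefore,
\[
d(w,w')=2\,\delta_2\bigl(\arcsin\sqrt W,\arcsin\sqrt{W'}\bigr).
\]

Let $\Lip_rf(w)$ be the Lipschitz constant of $f$ on the open $d$-ball of radius
$r$ around $w$, and let $\lip f(w)=\lim_{r\downarrow0}\Lip_rf(w)$. The
\emph{Cheeger energy} of $(\Wt,d,\Pi)$, without the customary factor $1/2$, is
\[
\Ch(f)=\inf\Bigl\{\liminf_j\int(\lip g_j)^2\,d\Pi:\
g_j\text{ is $d$-Lipschitz},\ g_j\to f\text{ in }L^2(\Pi)\Bigr\}.
\]
Topological terms refer to the cut distance unless $d$ is mentioned.

\section{Main results}\label{sec:main}

In this section $\Pi$ is an arbitrary probability measure on $\Wt$.

\subsection{Brownian motion on graphons}

The distance $d$ and the energy $\Ch$ are defined through paths and Lipschitz
functions. Our first theorem says that subgraph densities suffice to compute
both. For $f\in L^2(\Pi)$, let
\begin{equation}\label{eq:E}
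\cE(f)=\inf\Bigl\{\liminf_j\int\Gamma(g_j)\,d\Pi:\
g_j\in\cA,\ g_j\to f\text{ in }L^2(\Pi)\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:BM}
\leavevmode
\begin{enumerate}
\item[(i)] The function $d$ is a complete separable metric on $\Wt$, with the
same Borel sets as the cut distance, and
\begin{equation}\label{eq:dual}
d(w,w')=\sup\bigl\{f(w')-f(w):\ f\in\cA,\ \Gamma(f)\le1\text{ on }\Wt\bigr\}.
\end{equation}
\item[(ii)] For every $\Pi$, we have $\Ch=\cE$.
\item[(iii)] This energy is a regular, strongly local, conservative Dirichlet
form on the support of $\Pi$, and $\cA$ is a core.
\end{enumerate}
\end{theorem}

Every Dirichlet form as in (iii) is associated with a reversible strong Markov
process with continuous paths \cite[Theorems~7.2.1 and~7.2.2]{FOT}. We denote
this process by $B$ and call it \emph{Brownian motion on $(\Wt,d,\Pi)$}. Its
generator $\cL$ is normalised by $\cE(f)=-\langle f,\cL f\rangle$. Its law $Q_w$
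when started at $w$ is determined for $\Pi$-almost every $w$.

\subsection{Graph dynamics}

Let $Q^n_G$ be the law, on the Skorohod space $D([0,\infty),\Wt)$, of the
Glauber dynamics of $\mu_n$ started at $G$.

\begin{theorem}\label{thm:limit}
Let $w$ have law $\Pi$, and let $G_n$ be sampled from $w$. Then
\[
Q^n_{G_n}\Longrightarrow Q_w\qquad\text{in probability, as }n\to\infty .
\]
In particular, if the initial graph is sampled from a graphon whose law $\Pi'$
is absolutely continuous with respect to $\Pi$, then the Glauber dynamics
converges weakly to $B$ with initial law $\Pi'$.
\end{theorem}

Next, let $\lambda_k$ be the infimum, over $(k+1)$-dimensional subspaces $S$ of
$L^2(\Pi)$, of $\sup\{\cE(f):f\in S,\ \|f\|=1\}$, with $\inf\emptyset=\infty$.
Define $\lambda_k^n$ in the same way from $\cE_n$. Thus $1/\lambda_1^n$ is the
relaxation time of the chain on labelled graphs. Likewise, $1/\lambda_1$ is the
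least $c\in[0,\infty]$ for which the Poincar\'e inequality
$\Var_\Pi(f)\le c\int\Gamma(f)\,d\Pi$ holds on $\cA$.

\begin{theorem}\label{thm:spec}
Suppose that $a>0$. Then, for all $k\ge1$ and $n\ge2$,
\[
\frac1{\lambda_k^n}\le\frac1{\lambda_k}+\frac1{an}.
\]
Moreover, $\lambda_k^n\to\lambda_k$ in $[0,\infty]$ as $n\to\infty$.
\end{theorem}

Many random graphs are not samples from a fixed law on graphons. Examples are
exponential random graphs and uniform graphs in a hereditary class. For all such
models, Brownian motion bounds the speed of the dynamics.

\begin{theorem}\label{thm:max}
Let $\nu_n$ be relabelling-invariant laws on graphs with vertex set $[n]$, such
that $\nu_n\Longrightarrow\Pi$ on $\Wt$. The stationary Glauber dynamics of the
$\nu_n$ form a tight sequence. Every limit point $Y$ has continuous paths and
satisfies
\[
\int_0^\infty e^{-rt}\,\E\bigl(f(Y_t)-f(Y_0)\bigr)^2\,dt
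\le\int_0^\infty e^{-rt}\,\E\bigl(f(B_t)-f(B_0)\bigr)^2\,dt
\]
for all $r>0$ and $f\in C(\Wt)$, where $B_0$ has law $\Pi$.
\end{theorem}

We can now say exactly when randomness survives on this time scale. A
\emph{test plan} is the law of a random $d$-absolutely continuous curve
$(\gamma_t)_{0\le t\le1}$ whose metric speed satisfies
$\E\int_0^1|\dot\gamma_t|^2dt<\infty$, and whose one-time marginals are all
bounded by a fixed multiple of $\Pi$.

\begin{corollary}\label{cor:moves}
The following are equivalent.
\begin{enumerate}
\item[(i)] The stationary Glauber dynamics of $\mu_n$ converges to a process
that is constant in time.
\item[(ii)] The same holds for every sequence $(\nu_n)$ as in
Theorem~\ref{thm:max}.
\item[(iii)] Every test plan is concentrated on constant curves.
\end{enumerate}
\end{corollary}

\section{Examples and remarks}\label{sec:ex}

\subsection{Three examples}

In these examples $\phi(p)=p(1-p)$.

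\begin{example}
Let $w$ consist of two disjoint cliques of sizes $y$ and $1-y$, where $y$ has
the $\mathrm{Beta}(\vartheta,\vartheta)$ distribution. On these graphons, $\cA$
restricts to the polynomials in $y$ that are symmetric under
$y\leftrightarrow1-y$, and $\Gamma(f)=ay(1-y)f'(y)^2$. Hence $B$ is the
two-clique graphon driven by the Wright--Fisher diffusion with generator
\[
a\bigl[y(1-y)f''+\vartheta(1-2y)f'\bigr].
\]
This is the first example of~\cite{AHR}, with symmetric mutation added.
\hfill$\square$
\end{example}

In the next example both the block sizes and the connection probabilities
diffuse.

\begin{example}
Consider the Bayesian stochastic block model of~\cite{NS} with $k\ge2$ blocks.
Let the block sizes $z$ be uniform on the simplex, and let the connection
probabilities $p_{\alpha\beta}$, $\alpha\le\beta$, be independent and uniform.
In these coordinates,
\[
\Gamma(f)=a\sum_{\alpha,\beta}z_\alpha(\delta_{\alpha\beta}-z_\beta)
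\frac{\partial f}{\partial z_\alpha}\frac{\partial f}{\partial z_\beta}
+b\sum_{\alpha\le\beta}
\frac{p_{\alpha\beta}(1-p_{\alpha\beta})}{(2-\delta_{\alpha\beta})z_\alpha z_\beta}
\Bigl(\frac{\partial f}{\partial p_{\alpha\beta}}\Bigr)^2 .
\]
The denominators are at most $1$, and the Wright--Fisher form of the uniform law
on a simplex with $j$ vertices has spectral gap $j$. Tensorisation gives
$\lambda_1\ge\min(ak,2b)$. So, for $a>0$, the relaxation time of the Glauber
dynamics is at most $1/\min(ak,2b)+1/(an)$ for all $n$ and $k$.
\hfill$\square$
\end{example}

The last example explores the whole space.

\begin{example}
Let $\Phi$ be a centred Gaussian element of the space of symmetric functions in
$L^2([0,1]^2)$, with an injective covariance operator of norm $\kappa$. Let
$W=(1+e^{-\Phi})^{-1}$, as in the network priors of~\cite{LOGR}. Then $\Pi$ has
support $\Wt$. The field $\Phi$ may be chosen smooth, in which case $\Pi$ gives
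no mass to block models. The Gaussian Poincar\'e inequality yields
\[
\Var_\Pi(f)\le\kappa\,\E\|W(1-W)\gd f\|_2^2
\le\frac{\kappa}{4b}\int\Gamma(f)\,d\Pi,\qquad f\in\cA .
\]
Thus $\lambda_1\ge4b/\kappa$. Taking $a=0$, we obtain a chain of single edge
flips whose limit is exponentially ergodic in $L^2(\Pi)$, and hence visits every
non-empty open set of graphons.
\hfill$\square$
\end{example}

\subsection{Remarks}

\begin{enumerate}
\item[(a)] The assumption $b>0$ is needed only for the statements that involve
$d$. The proofs of Theorem~\ref{thm:BM}(iii) and
Theorems~\ref{thm:limit}--\ref{thm:max} also apply to $b=0$, with $B$ defined
from~\eqref{eq:E}.

\item[(b)] Convergence of the spectrum can fail for $a=0$. Let $\Pi$ be the
point mass at two disjoint cliques of equal size. For $n\ge3$ no single flip is
allowed, so that $\lambda_1^n=0$, whereas $\lambda_1=\infty$.

\item[(c)] Theorem~\ref{thm:limit} concerns reversible chains and $\Pi$-typical
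starting points. We do not claim that $B$ is Feller. In particular, our results
do not contain those of~\cite{FR}, whose graph chains are not reversible and
converge from every starting point.
\end{enumerate}

\section{Proof of main results}\label{sec:proofs}

For a function $g$ on the graphs with vertex set $[n]$, put
$K_ng(W)=\E\,g(G(n,W))$. By inclusion--exclusion, $K_ng\in\cA$. Differentiating
under the expectation gives
\begin{equation}\label{eq:dK}
\partial_{h,V}K_ng(W)
=\E\Bigl[\sum_ih(x_i)\,g(G)+\sum_{i<j}V(x_i,x_j)\,\Delta_{ij}g(G)\Bigr],
\qquad G=G(n,W).
\end{equation}
If $g$ is invariant under relabelling, then this says that
\begin{equation}\label{eq:gradK}
\gv K_ng(x)=n\bigl(\E[g\mid x_1=x]-\E g\bigr),\qquad
\gd K_ng(x,y)=N\,\E[\Delta_{12}g\mid x_1=x,\,x_2=y].
\end{equation}

Conversely, let $f\in\cA$ and let $n$ be large. Define $f_n$ by replacing each
$t_F$ in an expansion of $f$ by the fraction of injective maps $V(F)\to[n]$ that
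are homomorphisms. Then $K_nf_n=f$ and $|f_n(G)-f(G)|\le C/n$. Redrawing one
vertex changes $f_n$ by $O(1/n)$, and flipping one edge changes it by $O(1/N)$.

\subsection{Comparison of energies}

Part (i) of the following lemma is an inequality of Cram\'er--Rao type. It holds
for each $n$ without an error term, which is why we need no regularity of $\Pi$.

\begin{lemma}\label{lem:key}
\leavevmode
\begin{enumerate}
\item[(i)] For all $n\ge2$ and all $g$, we have $\E\,\Gamma(K_ng)(W)\le\cE_n(g)$.
\item[(ii)] For $f\in\cA$, we have $\cE_n(f_n)\to\E\,\Gamma(f)(W)$.
\item[(iii)] For $f\in\cA$, $\Gamma(f)$ is a bounded upper semicontinuous
function on $\Wt$.
\item[(iv)] For $f\in\cA$ and $(\nu_n)$ as in Theorem~\ref{thm:max}, we have
$\limsup_n\cE_{\nu_n}(f_n)\le\int\Gamma(f)\,d\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Averaging $g$ over relabellings preserves $K_ng$ and does not increase
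$\cE_n(g)$. So assume that $g$ is invariant. Let $g'=\E[g(G_n)\mid G_n-1]$.
Given $W$, the variable $g'$ is independent of $x_1$. Hence, by~\eqref{eq:gradK},
\[
\int(\gv K_ng)^2=n^2\Var\bigl(\E[g-g'\mid W,x_1]\bigm|W\bigr)
\le n^2\,\E[(g-g')^2\mid W].
\]
Taking expectations and multiplying by $a$ gives the first term
of~\eqref{eq:En}.

Let $\mathcal F_n$ be generated by the status of all pairs of $G_n$ other than
$12$. Then $\Delta_{12}g$ is $\mathcal F_n$-measurable, and
\begin{equation}\label{eq:q}
q_{12}=\E[W(x_1,x_2)\mid\mathcal F_n].
\end{equation}
We apply Jensen's inequality twice, first to the square in~\eqref{eq:gradK} and
then to the concave function $\phi$:
\[
\E\iint\phi(W)(\gd K_ng)^2
\le N^2\,\E\bigl[\phi(W(x_1,x_2))(\Delta_{12}g)^2\bigr]
\le N^2\,\E\bigl[\phi(q_{12})(\Delta_{12}g)^2\bigr].
\]
Multiplied by $b$, this is the second term of~\eqref{eq:En}.

(ii) Put $\xi_n=n\bigl(f_n(G)-f_{n-1}(G-1)\bigr)$ and
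$\eta_n=N\Delta_{12}f_n(G)$. For every invariant law $\nu$ on graphs with vertex
set $[n]$,
\begin{equation}\label{eq:I}
\cE_\nu(f_n)\le I_n(\nu):=a\,\E_\nu[\xi_n^2]+b\,\E_\nu[\phi(q_{12})\eta_n^2].
\end{equation}
Sort the injective maps according to which vertices of $F$ are sent to $1$ and
$2$. This shows that, for $f=t_F$, the variables $\xi_n$ and $\eta_n$ are given
by the two sums in~\eqref{eq:grad}, with rooted injective densities in $G$ in
place of rooted densities in $W$, and the injective density in $G-1$ in place of
$t_F(W)$. They are therefore bounded $U$-statistics of the remaining vertices.
For $G=G_n$ they converge in $L^2$ to $\gv f(x_1)$ and $\gd f(x_1,x_2)$.

We claim that also $q_{12}\to W(x_1,x_2)$ in $L^2$. Let $T$ be the integral
operator with kernel $W$. For $j\ge2$, the density of paths of length $j$ from
$1$ to $2$ in $G_n$ is $\mathcal F_n$-measurable, and converges in $L^2$ to the
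kernel of $T^j$ at $(x_1,x_2)$. The operator $T-T(1-T^2)^r$ is a linear
combination of such powers. Since $T$ is self-adjoint with Hilbert--Schmidt norm
at most $1$, dominated convergence gives
$\E\|T(1-T^2)^r\|_{\mathrm{HS}}^2\to0$ as $r\to\infty$. So $W(x_1,x_2)$ is an
$L^2$-limit of $\mathcal F_n$-measurable variables, and the claim follows
from~\eqref{eq:q}.

We conclude that $I_n(\mu_n)\to\E\,\Gamma(f)(W)$. Together with~\eqref{eq:I} and
(i), this proves (ii).

(iii) For a deterministic $W$, parts (i) and (ii) give
$\Gamma(f)(W)=\inf_n\cE_n(f_n)$. Each term is a continuous function of the law
of $G(n,W)$, and hence of the class of $W$. Boundedness is clear
from~\eqref{eq:grad}.

(iv) Fix a large $m\le n$, and evaluate $\xi_m$ and $\eta_m$ on the subgraph
induced by $[m]$. Its law $\nu_{n,m}$ converges to $\mu_m$ as $n\to\infty$. By
invariance, $\xi_m$ and $\eta_m$ are the versions of the $U$-statistics $\xi_n$
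and $\eta_n$ computed from a sample without replacement. Their mean square
errors are therefore $O(1/m)$. Conditioning on the pairs in $[m]$ other than
$12$, and using the concavity of $\phi$, we obtain
$I_n(\nu_n)\le I_m(\nu_{n,m})+Cm^{-1/2}$. The function $I_m$ is continuous, so
we may let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BM}(iii)}\label{sec:form}

We describe the relaxation~\eqref{eq:E} by an orthogonal projection, as is done
for measures on Euclidean space in~\cite{BBS}. Let $\cH$ be the Hilbert space of
random pairs $X=(X^{\mathrm v}(x),X^{\mathrm e}(x,y))$, defined on the
probability space of $W$, with norm $\|X\|^2=\E|X|^2$, where
\[
|X|^2=a\int(X^{\mathrm v})^2+b\iint\phi(W)(X^{\mathrm e})^2 .
\]
Write $\nabla f=(\gv f,\gd f)$. Let $\cR$ be the closure of
$\{(f,\nabla f):f\in\cA\}$ in $L^2(\Pi)\times\cH$, and let
$\cN=\{X:(0,X)\in\cR\}$. Since $\cR$ is also weakly closed,
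\[
\cE(f)=\inf\{\|X\|^2:(f,X)\in\cR\}.
\]
When this is finite, the minimiser $Df$ is the unique $X\perp\cN$ with
$(f,X)\in\cR$. Thus $D$ is a closed linear operator, and $\cE(f)=\|Df\|^2$ is a
closed quadratic form. If $(g_j,\nabla g_j)\to(f,Df)$, then projecting onto
$\cN^\perp$ gives $Dg_j\to Df$. So $\cA$ is a core, and $\cE$ is regular.

By the Leibniz rule, $\cN$ is stable under multiplication by $g(w)$ for
$g\in\cA$. By approximation, this extends to all bounded Borel functions $g$.
Hence $\cN^\perp$ is stable as well.

Let $\chi\in C^1(\mathbb R)$ have a bounded derivative. If $(f,X)\in\cR$, then
$(\chi(f),\chi'(f)X)\in\cR$. For $X=\nabla f$ with $f\in\cA$, this follows by
approximating $\chi$ in $C^1$ by polynomials, and the general case follows by
closure. Consequently $D\chi(f)=\chi'(f)Df$, which implies the Markov property
of $\cE$.

Finally, fix $c\in\mathbb R$. Choose $\chi_j\to0$ uniformly, with
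$\chi_j'\to1_{\{c\}}$ pointwise and boundedly. Then
$1_{\{f=c\}}Df\in\cN\cap\cN^\perp=\{0\}$. So $\cE(f,g)=0$ whenever $f$ is
constant on the support of $g$, which is strong locality. The form is
conservative because $\cE(1)=0$.\qed

\subsection{Derivatives of ground state energies}

To prove that $\Ch=\cE$, we must approximate a Lipschitz function by elements of
$\cA$ without increasing its gradient. We do this through the ground state
energies of~\cite{BCLSV}.

Fix $k\ge2$. Let $\Sigma_k$ be the set of probability vectors in $\mathbb R^k$
whose entries are all at least $k^{-2}$. Let $\Theta_k$ be the set of pairs
$(z,p)$, where $z\in\Sigma_k$ and $p$ is a symmetric $k\times k$ matrix with
entries in $[0,1]$. We also regard $(z,p)$ as a block graphon. A
\emph{colouring} is a measurable map $P\colon[0,1]\to\Sigma_k$. It defines
$W/P=(z,p)\in\Theta_k$ by
\[
z=\int P(x)\,dx,\qquad m=\iint W(x,y)\,P(x)\otimes P(y)\,dx\,dy,\qquad
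p_{\alpha\beta}=\frac{m_{\alpha\beta}}{z_\alpha z_\beta}.
\]
For $\psi$ smooth on a neighbourhood of $\Theta_k$, put
\[
R_\psi(W)=\sup_P\psi(W/P).
\]
We can write $\psi(W/P)=\Psi(z,m)$ with $\Psi$ smooth and compactly supported.
So $R_\psi$ is Lipschitz in the cut norm and invariant under relabelling, and
hence belongs to $C(\Wt)$. Call $P$ \emph{$\delta$-optimal} if
$\psi(W/P)\ge R_\psi(W)-\delta$. In $\partial_{h,V}\psi(W/P)$, the colouring is
held fixed.

\begin{lemma}\label{lem:ground}
The functions $K_nR_\psi$ converge to $R_\psi$ pointwise and boundedly, and
their gradients are bounded uniformly in $n$ and $W$. Whenever
$|(h,V)|_W<\infty$,
\[
\limsup_{n\to\infty}\partial_{h,V}K_nR_\psi(W)
\le\lim_{\delta\downarrow0}\ \sup_{P\ \delta\text{-optimal}}\partial_{h,V}\psi(W/P).
\]
\end{lemma}

\begin{proof}
Write $R=R_\psi$. Convergence follows from the continuity of $R$. Redrawing a
vertex changes $R(G)$ by $O(1/n)$, and flipping an edge changes it by $O(1/N)$.
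So the gradients~\eqref{eq:gradK} are bounded.

Both sides of the inequality are therefore continuous in $(h,V)\in L^2$, and we
may assume that $h$ is bounded and $|V|\le C\phi(W)$. After changing the sign of
$(h,V)$, it suffices to prove that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\partial_{h,V}K_nR(W)
\ge\lim_{\delta\downarrow0}\ \inf_{P\ \delta\text{-optimal}}\partial_{h,V}\psi(W/P).
\end{equation}
Let the vector $s$ and the symmetric matrix $J$ be the derivatives of $\Psi$ in
$z$ and $m$, at the point determined by $W$ and $P$. Then
\begin{equation}\label{eq:fixedP}
\partial_{h,V}\psi(W/P)=\int h\,g_{W,P}+\iint V(x,y)\,P(x)\cdot JP(y)\,dx\,dy,
\end{equation}
where $g_{W,P}(x)=s\cdot P(x)+2\int W(x,y)\,P(x)\cdot JP(y)\,dy$.

\smallskip\noindent
\textbf{Step 1: Non-negative rates.}
Let $G=G(n,W)$, with edge indicators $G_{ij}$. Let $G^{ij}$ be $G$ with the pair
$ij$ flipped. Let $G^{i,y}$ be obtained by giving vertex $i$ the label $y$ and
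redrawing its edges. Put $H=\int h^+=\int h^-$ and
\[
c_{ij}=(1-G_{ij})\frac{V^+}{1-W}(x_i,x_j)+G_{ij}\frac{V^-}{W}(x_i,x_j).
\]
These rates are bounded and non-negative. Conditioning on $x_i$ in the first sum
of~\eqref{eq:dK}, and on everything except $G_{ij}$ in the second, we find that
$\partial_{h,V}K_nR(W)$ equals
\begin{equation}\label{eq:rates}
\E\Bigl[\sum_ih^-(x_i)\int\frac{h^+(y)}H\bigl(R(G^{i,y})-R(G)\bigr)\,dy
+\sum_{i<j}c_{ij}\bigl(R(G^{ij})-R(G)\bigr)\Bigr].
\end{equation}
The first sum is absent if $H=0$.

\smallskip\noindent
\textbf{Step 2: Sorting the sample.}
The sums in~\eqref{eq:rates} do not depend on the numbering of the vertices, so
we renumber to have $x_1<\dots<x_n$. Put $x(u)=x_{\lceil nu\rceil}$, and let
$V_n$ be the step function with off-diagonal entries $c_{ij}(1-2G_{ij})$ and
zero diagonal. The following quantities tend to zero in probability:
\begin{equation}\label{eq:errors}
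\|h\circ x-h\|_1,\quad\iint|W(y,x(u))-W(y,u)|\,dy\,du,\quad
\|W_G-W\|_\square,\quad\|V_n-V\|_\square .
\end{equation}
Indeed, $x(u)\to u$ uniformly, in probability. So substituting $x(\cdot)$ into
one or both arguments of a bounded measurable function changes it by $o(1)$ in
$L^1$, in probability. This is clear for continuous functions. It extends by
$L^1$ approximation, since the substitution preserves expected $L^1$ norms up to
diagonal terms of order $1/n$. Next, given the labels, the entries of $W_G$ are
independent with means $W(x_i,x_j)$, and those of $V_n$ are independent and
bounded with means $V(x_i,x_j)$. Hoeffding's inequality and a union bound over
the $4^n$ pairs of vertex sets complete the argument.

\smallskip\noindent
\textbf{Step 3: Trial colourings.}
Choose an optimal colouring $P$ for $W_G$ that is constant on each of the $n$
intervals, with values $P_1,\dots,P_n$. This is possible because averaging over
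these intervals does not change $W_G/P$. In this step, $s$ and $J$ are evaluated
at $(W_G,P)$.

For $G^{ij}$ we use the same colouring. Taylor's formula gives
\[
R(G^{ij})-R(G)\ge\frac2{n^2}(1-2G_{ij})\,P_i\cdot JP_j-O(n^{-4}).
\]
For $G^{i,y}$ we replace $P_i$ by $P(y)$. Averaged over the redrawn edges,
$R(G^{i,y})-R(G)$ is at least
\[
\frac1n\Bigl(s\cdot P(y)+2\int W(y,x(u))\,P(y)\cdot JP(u)\,du
-g_{W_G,P}(i/n)\Bigr)-O(n^{-2}).
\]
All coefficients in~\eqref{eq:rates} are non-negative, so we may insert these
lower bounds. The first sum becomes $\int h^+g_{W,P}-\int h^-g_{W,P}$, and the
second becomes the last term of~\eqref{eq:fixedP}. The errors are at most $C/n$
plus a constant times the sum of the quantities in~\eqref{eq:errors}, uniformly
in $P$. Moreover, $P$ is $C\|W_G-W\|_\square$-optimal for $W$. All these
quantities are bounded, so taking expectations proves~\eqref{eq:lower}.
\end{proof}

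\subsection{Proof of Theorem~\ref{thm:BM}(i) and (ii)}

\noindent
\textbf{Step 1: The bound $\Ch\le\cE$.}
Let $g\in\cA$. By Cauchy--Schwarz, the derivative of $g$ along a path is at most
$\Gamma(g)^{1/2}$ times the speed. So $g$ is $d$-Lipschitz. Hence $d$ separates
points, and $d$-convergence implies convergence in $\Wt$. By~\eqref{eq:dupper},
$d$ is bounded and separable.

Two points within distance $r$ of $w$ are joined by almost shortest chains that
stay within distance $4r$ of $w$. Lemma~\ref{lem:key}(iii) therefore gives
$(\lip g)^2\le\Gamma(g)$, and so $\Ch\le\cE$.

For the converse, since $\cE$ is lower semicontinuous, it suffices to show that
every $d$-Lipschitz function $f$ is Borel and satisfies
\begin{equation}\label{eq:goal}
\cE(f)\le\int(\lip f)^2\,d\Pi .
\end{equation}
Measurability of Lipschitz functions also shows that $d$-open sets are Borel.
In particular the function $\lip f$, which is upper semicontinuous for $d$, is
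Borel.

\smallskip\noindent
\textbf{Step 2: Moving away from $0$ and $1$.}
Let $T_\delta W=\delta+(1-2\delta)W$. By concavity,
$\phi(T_\delta W)\ge(1-2\delta)\phi(W)$, so $T_\delta$ does not increase
lengths. Also $d(T_\delta w,w)\le C\delta^{1/2}$. Thus $f\circ T_\delta\to f$
uniformly as $\delta\downarrow0$, with bounded Lipschitz constants and
$\limsup_\delta\lip(f\circ T_\delta)\le\lip f$. It is therefore enough to treat
$f\circ T_\delta$.

Since $\theta$ is Lipschitz on $[\delta,1-\delta]$, we may thus assume that
there is an $\ell>0$ with
\begin{equation}\label{eq:L2}
|f(W)-f(W')|\le\ell\,\|W-W'\|_2
\end{equation}
for all kernels $W,W'$ on a common space. From now on, constants may depend on
$f$ and $\ell$.

\smallskip\noindent
\textbf{Step 3: Smoothing on block graphons.}
On $\Theta_k$, the norm~\eqref{eq:norm} reads
\[
|(\dot z,\dot p)|_{z,p}^2=\frac1a\sum_\alpha\frac{\dot z_\alpha^2}{z_\alpha}
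+\frac1b\sum_{\alpha,\beta}z_\alpha z_\beta
\frac{\dot p_{\alpha\beta}^2}{\phi(p_{\alpha\beta})}.
\]
For $\zeta=(z,p)$, define $\psi_k(\zeta)=\E f((1-\tau)\zeta+\tau Z)$, where $Z$
has a smooth density with compact support in the relative interior of
$\Theta_k$. This function is smooth on a neighbourhood of $\Theta_k$.
By~\eqref{eq:dupper}, we can choose $\tau\in(0,k^{-3}]$ so small that
$(z',p')=(1-\tau)\zeta+\tau Z$ is always within $d$-distance $1/k$ of $\zeta$,
and $|\psi_k-f|\le1/k$ on $\Theta_k$.

We have $(1-\tau)z\le z'\le(1+1/k)z$ and $\phi(p')\ge(1-\tau)\phi(p)$. So the
map $\zeta\mapsto(z',p')$ increases the norm of a tangent vector by a factor of
at most $1+1/k$. Taking difference quotients and using~\eqref{eq:L2}, we obtain,
for every symmetric matrix $r$,
\begin{equation}\label{eq:dpsi}
\bigl|d\psi_k(\zeta)(\dot z,\dot p+r)\bigr|
\le\Bigl(1+\frac1k\Bigr)\Bigl[\Lip_{2/k}f(\zeta)\,|(\dot z,\dot p)|_{z,p}
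+\ell\Bigl(\sum_{\alpha,\beta}z_\alpha z_\beta r_{\alpha\beta}^2\Bigr)^{1/2}\Bigr]
\end{equation}
whenever $|(\dot z,\dot p)|_{z,p}<\infty$.

\smallskip\noindent
\textbf{Step 4: A difference of two ground state energies.}
Fix $W$ and a colouring $P$, and let $(z,p)=W/P$. Let $x,y$ be independent and
uniform, and draw colours $A,A'$ independently from $P(x),P(y)$. Write $\bE$ for
expectation over these four variables. Then
$\overline W:=p_{AA'}=\bE[W(x,y)\mid A,A']$. Put
\[
\sigma(z,p)=\sum_{\alpha,\beta}z_\alpha z_\beta p_{\alpha\beta}^2,\qquad
\eps(P)^2=\bE(W-\overline W)^2=\|W\|_2^2-\sigma(W/P).
\]
The kernels $W$ and $\overline W$ represent $w$ and $W/P$ on the common space of
pairs $(x,A)$. Hence
\begin{equation}\label{eq:close}
|\psi_k(W/P)-f(w)|\le\ell\,\eps(P)+1/k,\qquad d(w,W/P)\le C\eps(P)^{1/2}.
\end{equation}
Moreover, $\inf_P\eps(P)\to0$ as $k\to\infty$. To see this, take
$P_\alpha=k^{-2}+(1-1/k)1_{I_\alpha}$, where $I_1,\dots,I_k$ divide $[0,1]$ into
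equal intervals.

For $M\ge1$, define a regularisation of Moreau--Yosida type by
\[
f_{k,M}=R_{\psi_k+M\sigma}-MR_\sigma
=\sup_P\bigl\{\psi_k(W/P)-M\eps(P)^2\bigr\}+M\inf_P\eps(P)^2 .
\]
These functions are continuous and, for fixed $M$, uniformly bounded. For fixed
$W$ and $M$, \eqref{eq:close} gives
\begin{equation}\label{eq:approx}
f(w)-o(1)\le f_{k,M}(w)\le f(w)+\frac{\ell^2}{4M}+o(1)\qquad(k\to\infty).
\end{equation}
In particular, $f$ is Borel.

Note also that $\ell\eps-M\eps^2<-2\ell^2/M$ for $\eps>2\ell/M$. So, once $k$ is
large and $\delta$ is small, every colouring that is $\delta$-optimal for
$\psi_k+M\sigma$ or for $\sigma$ satisfies
\begin{equation}\label{eq:small}
\eps(P)\le2\ell/M .
\end{equation}

\smallskip\noindent
\textbf{Step 5: Derivatives at a fixed colouring.}
Keep $W$ fixed. Let $X$ be a limit, in the norm $|\cdot|$ of
Section~\ref{sec:form}, of gradients $\nabla g$ with $g\in\cA$. Put
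$(h,V)=(aX^{\mathrm v},b\phi(W)X^{\mathrm e})$, so that $|(h,V)|_W=|X|$. Define
\[
\omega(t)=\sup\Bigl\{\bigl\|(h(x)+h(y))(W-\overline W)\bigr\|_2
+\bigl\|V-\bE[V\mid A,A']\bigr\|_2\Bigr\},
\]
where the supremum is over all $k$ and all colourings with $\eps(P)\le t$. We
claim that
\begin{equation}\label{eq:omega}
\omega(t)\le C|X|,\qquad\lim_{t\downarrow0}\omega(t)=0 .
\end{equation}
The bound is immediate. The first norm tends to zero because $h\in L^2$ and
$|W-\overline W|\le1$. For the second norm, approximation in $L^2$ reduces us to
the case $V=b\phi(W)\gd g$ with $g\in\cA$. The same expression computed from
$\overline W$ is a function of $(A,A')$. By~\eqref{eq:grad} and a telescoping
sum, it differs from $V$ by at most $C_g\,\eps(P)$ in $L^2$. This
proves~\eqref{eq:omega}.

Under the perturbation $(h,V)$, the point $W/P$ has velocity
$(\dot z,\dot p+r)$, where
\[
\frac{\dot z_A}{z_A}=\bE[h(x)\mid A],\quad
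\dot p_{AA'}=\bE[V\mid A,A'],\quad
r_{AA'}=\bE\bigl[(h(x)+h(y))(W-\overline W)\bigm|A,A'\bigr].
\]
Conditional Cauchy--Schwarz and the concavity of $\phi$ give
$|(\dot z,\dot p)|_{z,p}\le|X|$. So~\eqref{eq:dpsi} yields
\begin{equation}\label{eq:main}
|\partial_{h,V}\psi_k(W/P)|
\le(1+1/k)\bigl[\Lip_{2/k}f(W/P)\,|X|+\ell\,\omega(\eps(P))\bigr].
\end{equation}
Since $W-\overline W$ is orthogonal to all functions of $(A,A')$, we also have
\[
\partial_{h,V}\,\eps(P)^2=\bE\bigl[(h(x)+h(y))(W-\overline W)^2\bigr]
+2\,\bE\bigl[(V-\bE[V\mid A,A'])(W-\overline W)\bigr],
\]
and therefore
\begin{equation}\label{eq:pen}
\bigl|\partial_{h,V}\,\eps(P)^2\bigr|\le2\,\eps(P)\,\omega(\eps(P)).
\end{equation}

Now let $\Lambda_{k,M}=\limsup_n\partial_{h,V}K_nf_{k,M}(W)$. Apply
Lemma~\ref{lem:ground} to $\psi_k+M\sigma$ with the direction $(h,V)$, and to
$\sigma$ with the direction $-(h,V)$. The derivatives of $\|W\|_2^2$ cancel. So,
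for every $\delta>0$, the quantity $\Lambda_{k,M}$ is at most the supremum of
\[
\partial_{h,V}\psi_k(W/P)-M\,\partial_{h,V}\,\eps(P)^2+M\,\partial_{h,V}\,\eps(P')^2
\]
over colourings $P$ and $P'$ that are $\delta$-optimal for the two problems. By
\eqref{eq:omega}--\eqref{eq:pen}, we have $\Lambda_{k,M}\le CM|X|$ for all $k$.
Using also \eqref{eq:close} and~\eqref{eq:small}, we get
\begin{equation}\label{eq:Lambda}
\limsup_{k\to\infty}\Lambda_{k,M}
\le\Lip_{CM^{-1/2}}f(w)\,|X|+9\ell\,\omega(2\ell/M).
\end{equation}
The right-hand side is at most $C|X|$, and it tends to $\lip f(w)\,|X|$ as
$M\to\infty$. The constants $C$ do not depend on $W$ or $X$.

\smallskip\noindent
\textbf{Step 6: Integration over $\Pi$.}
Let $S_t=e^{t\cL}$. Fix $t>0$, and put $u=-\cL S_{2t}f$ and $X=DS_{2t}f\in\cH$.
The random pair $X$ is a limit of gradients in $\cH$, and hence almost surely a
limit of gradients in $|\cdot|$. So Step~5 applies almost surely. For
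$g\in\cA$, we have $\nabla g-Dg\in\cN$ and $X\perp\cN$. Thus
\[
\langle g,u\rangle=\langle Dg,X\rangle=\langle\nabla g,X\rangle
=\E\,\partial_{h,V}g(W).
\]
Take $g=K_nf_{k,M}$ and let $n\to\infty$. By Lemma~\ref{lem:ground} and Fatou's
lemma, $\langle f_{k,M},u\rangle\le\E\Lambda_{k,M}$. Next let $k\to\infty$, and
then $M\to\infty$. We use \eqref{eq:approx} on the left, and Fatou's lemma with
\eqref{eq:Lambda} on the right. This gives
\[
\langle f,u\rangle\le\E\bigl[\lip f(w)\,|X|\bigr]\le\|\lip f\|_{L^2(\Pi)}\,\|X\| .
\]
Here $\langle f,u\rangle=\cE(S_tf)$ and $\|X\|^2=\cE(S_{2t}f)\le\cE(S_tf)$.
Hence $\cE(S_tf)\le\int(\lip f)^2\,d\Pi$. Letting $t\downarrow0$
proves~\eqref{eq:goal}, and with it part (ii).

\smallskip\noindent
\textbf{Step 7: Duality and completeness.}
By Step~1, the supremum in~\eqref{eq:dual} is at most $d(w,w')$. For the
converse, let $w\ne w'$ and put $\mathcal C=\{g\in\cA:g(w')-g(w)=d(w,w')\}$.

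Given $\Pi$, apply part (ii) to the $1$-Lipschitz function $d(w,\cdot)$ and the
measure $(1-2\tau)\Pi+\tau\delta_w+\tau\delta_{w'}$. The approximating elements
of $\cA$ converge at $w$ and at $w'$. After multiplication by factors that tend
to $1$, they belong to $\mathcal C$. Letting $\tau\downarrow0$, we find that
$\inf_{g\in\mathcal C}\int\Gamma(g)\,d\Pi\le1$ for every $\Pi$.

The integral is convex in $g$. By Lemma~\ref{lem:key}(iii), it is affine and
upper semicontinuous in $\Pi$, which ranges over a compact convex set. Under
these conditions, Fan's minimax theorem~\cite{Fan} allows us to exchange infimum
and supremum:
\[
\inf_{g\in\mathcal C}\ \sup_{\Wt}\Gamma(g)
=\sup_\Pi\ \inf_{g\in\mathcal C}\int\Gamma(g)\,d\Pi\le1 .
\]
This proves~\eqref{eq:dual}. In particular, $d$ is lower semicontinuous on
$\Wt\times\Wt$. A $d$-Cauchy sequence $(w_j)$ has a limit point $w$ in the
compact space $\Wt$, and then $d(w_i,w)\le\limsup_jd(w_i,w_j)\to0$. So $d$ is
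complete.\qed

\subsection{Proof of Theorem~\ref{thm:limit}}

Step~1 below is a version of Mosco's argument~\cite{Mosco}, and Step~3 uses the
forward--backward decomposition of Lyons and Zheng~\cite{LZ}. We embed
$L^2(\mu_n)$ and $L^2(\Pi)$ in one $L^2$ space by $g\mapsto g(G_n)$ and
$f\mapsto f(w)$. Then $K_n$ is conditional expectation given $W$.

\smallskip\noindent
\textbf{Step 1: Resolvents.}
Suppose that $u_n\in L^2(\mu_n)$ converges to $u\in L^2(\Pi)$. The functions
$g_n=(1-\cL_n)^{-1}u_n$ and $g_*=(1-\cL)^{-1}u$ minimise, respectively,
\[
J_n(g)=\cE_n(g)+\|g\|^2-2\langle g,u_n\rangle,\qquad
J(g)=\cE(g)+\|g\|^2-2\langle g,u\rangle .
\]
Testing $J_n$ with $f_n$ for $f\in\cA$, and using Lemma~\ref{lem:key}(ii)
and~\eqref{eq:E}, we get $\limsup_nJ_n(g_n)\le J(g_*)$. On the other hand, the
$g_n$ are bounded in $L^2$, so Lemma~\ref{lem:key}(i) gives
\begin{align*}
J_n(g_n)&\ge J(K_ng_n)+\|g_n-K_ng_n\|^2-o(1)\\
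&\ge J(g_*)+\|K_ng_n-g_*\|^2+\|g_n-K_ng_n\|^2-o(1).
\end{align*}
Hence $g_n\to g_*$.

\smallskip\noindent
\textbf{Step 2: Finite-dimensional distributions.}
By iteration, Step~1 extends to polynomials in the resolvent, and then to
continuous functions of it. Thus $u_n\to u$ implies
$e^{t\cL_n}u_n\to e^{t\cL}u$. Convergence is also preserved under multiplication
by a continuous function on $\Wt$. Let
$\Xi(\gamma)=\prod_{j=1}^rv_j(\gamma_{t_j})$ with $v_j\in C(\Wt)$. The Markov
property now gives
\begin{equation}\label{eq:fdd}
Q^n_{G_n}(\Xi)\to Q_w(\Xi)\qquad\text{in }L^2 .
\end{equation}

\smallskip\noindent
\textbf{Step 3: Tightness.}
Let $G(t)$, $0\le t\le T$, be the stationary chain, and let $f\in\cA$. Let $M$
be the Dynkin martingale of $f_n(G(t))$, and let $\widehat M$ be that of the
time-reversed chain. By reversibility, $\widehat M$ has the same law as $M$, and
for $s<t$ outside the jump times,
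\[
f_n(G(t))-f_n(G(s))=\tfrac12(M_t-M_s)-\tfrac12(\widehat M_{T-s}-\widehat M_{T-t}).
\]
Vertex updates occur at total rate $an^2$ and change $f_n$ by $O(1/n)$. Edge
flips occur at total rate $O(N^2)$ and change $f_n$ by $O(1/N)$. So the
predictable quadratic variation of $M$ is Lipschitz uniformly in $n$, and the
jumps of $M$ tend to zero. By Aldous's criterion, these martingales are tight,
and their limit points are continuous. The display transfers both properties to
$f(G(\cdot))$. Since $\Wt$ is compact and is metrised by
$\sum_i2^{-i}|t_{F_i}(w)-t_{F_i}(w')|$, where $(F_i)$ enumerates the finite
graphs, both properties hold for the graphon-valued processes.

\smallskip\noindent
\textbf{Step 4: Conclusion.}
By Step~3, the mean measures of $Q^n_{G_n}$ are tight. So the pairs
$(Q_w,Q^n_{G_n})$ are tight as pairs of random measures. In any limit point
$(Q,Q')$, both measures are carried by continuous paths. By~\eqref{eq:fdd}, they
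almost surely agree on a countable determining family of functions $\Xi$. Hence
$Q=Q'$ almost surely, which gives convergence in probability. The second
statement of the theorem follows by integrating against $d\Pi'/d\Pi$.\qed

\subsection{Proof of Theorem~\ref{thm:spec}}

Given $W$, the graph $G_n$ is a function of the labels $x_i$ and of independent
uniform variables $U_{ij}$. Every non-constant term in the Hoeffding
decomposition of $g(G_n)$ involves some vertex $i$, through $x_i$ or through one
of the $U_{ij}$. The terms that involve $i$ are orthogonal to the remaining
terms and to all functions of $G_n-i$. Their total squared norm is therefore at
most $\E[(g-g_i)^2\mid W]$, where $g_i=\E[g\mid G_n-i]$. As in the Efron--Stein
inequality, we sum over $i$, and then average over $W$:
\begin{equation}\label{eq:ES}
\|g\|^2-\|K_ng\|^2\le\sum_i\E(g-g_i)^2\le\frac{\cE_n(g)}{an}.
\end{equation}

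The claimed inequality is trivial if $\lambda_k^n\ge an$. Otherwise, take a
$(k+1)$-dimensional subspace on which $\cE_n(g)\le\lambda_k^n\|g\|^2$. On this
subspace, \eqref{eq:ES} and Lemma~\ref{lem:key}(i) give
\[
\|K_ng\|^2\ge\Bigl(1-\frac{\lambda_k^n}{an}\Bigr)\|g\|^2,\qquad
\cE(K_ng)\le\lambda_k^n\|g\|^2 .
\]
Its image under $K_n$ thus has dimension $k+1$, and
$\lambda_k\le\lambda_k^n/(1-\lambda_k^n/(an))$. This is the claimed inequality,
and it implies $\liminf_n\lambda_k^n\ge\lambda_k$.

For the upper bound, let $\lambda>\lambda_k$. Take a $(k+1)$-dimensional
subspace on which the Rayleigh quotient of $\cE$ is less than $\lambda$.
Approximate $(f,Df)$ by pairs $(g,\nabla g)$ with $g\in\cA$, for each $f$ in a
basis. This gives a $(k+1)$-dimensional subspace of $\cA$ on which
$\int\Gamma(g)\,d\Pi<\lambda\|g\|^2$ for $g\ne0$. On this subspace, the
quadratic forms $\cE_n(g_n)$ and $\|g_n\|^2$ converge to $\int\Gamma(g)\,d\Pi$
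and $\|g\|^2$, by Lemma~\ref{lem:key}(ii). Hence $\lambda_k^n\le\lambda$ for
large $n$.\qed

\subsection{Proof of Theorem~\ref{thm:max} and Corollary~\ref{cor:moves}}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Step~3 in the proof of Theorem~\ref{thm:limit} uses only reversibility and the
bounds on the rates. So it gives tightness and continuity for $\nu_n$ as well.
Let $\cL_{\nu_n}$ be the generator of the chain. We have
\[
\langle f,(r-\cL_{\nu_n})^{-1}f\rangle_{\nu_n}
=\sup_g\bigl\{2\langle f,g\rangle_{\nu_n}-r\|g\|_{\nu_n}^2-\cE_{\nu_n}(g)\bigr\}.
\]
By Lemma~\ref{lem:key}(iv) and~\eqref{eq:E}, the lower limit of the right-hand
side is at least $\langle f,(r-\cL)^{-1}f\rangle_\Pi$. For a stationary Markov
process with generator $\cL'$, the integral in the theorem equals
$2\|f\|^2/r-2\langle f,(r-\cL')^{-1}f\rangle$. Passing to the limit along a
subsequence that converges to $Y$ proves the inequality.
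\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moves}]
By Theorems~\ref{thm:limit} and~\ref{thm:max}, both (i) and (ii) are equivalent
to $\cE\equiv0$, that is, to $\Ch\equiv0$.

We use the following theorem of Ambrosio, Gigli and Savar\'e~\cite{AGS}. On a
complete separable metric space with a finite Borel measure $\Pi$, the energy
$\Ch(f)$ is the minimum of $\int v^2\,d\Pi$ over all $v\ge0$ such that
\[
|f(\gamma_1)-f(\gamma_0)|\le\int_0^1v(\gamma_t)|\dot\gamma_t|\,dt
\]
holds almost surely under every test plan. This theorem applies by
Theorem~\ref{thm:BM}(i).

If (iii) holds, then $v=0$ is always admissible, so $\Ch\equiv0$. Conversely,
suppose that $\Ch\equiv0$. Apply the theorem to each $t_F$ and to the
restrictions of a test plan to rational time intervals. Almost surely, all $t_F$
are then constant along the curve, and so the curve is constant.
\end{proof}

\begin{thebibliography}{99}\small

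\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. Density of Lipschitz
functions and equivalence of weak gradients in metric measure spaces.
\emph{Rev. Mat. Iberoam.} 29 (2013).

\bibitem{AHR} S.~Athreya, F.~den Hollander and A.~R\"ollin. Graphon-valued
stochastic processes from population genetics. \emph{Ann. Appl. Probab.} 31
(2021). arXiv:1908.06241.

\bibitem{AHR2} S.~Athreya, F.~den Hollander and A.~R\"ollin. Co-evolving vertex
and edge dynamics in dense graphs. arXiv:2504.06493.

\bibitem{APST} S.~Athreya, S.~Pal, R.~Somani and R.~Tripathi. Path convergence
of Markov chains on large graphs. arXiv:2308.09214.

\bibitem{BCLSV} C.~Borgs, J.~Chayes, L.~Lov\'asz, V.~S\'os and K.~Vesztergombi.
Convergent sequences of dense graphs II. Multiway cuts and statistical physics.
\emph{Ann. of Math.} 176 (2012).

\bibitem{BO} A.~Borodin and G.~Olshanski. Infinite-dimensional diffusions as
limits of random walks on partitions. \emph{Probab. Theory Related Fields} 144
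(2009).

\bibitem{BBS} G.~Bouchitt\'e, G.~Buttazzo and P.~Seppecher. Energies with
respect to a measure and applications to low dimensional structures.
\emph{Calc. Var. Partial Differential Equations} 5 (1997).

\bibitem{Cheeger} J.~Cheeger. Differentiability of Lipschitz functions on metric
measure spaces. \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem{Crane} H.~Crane. Dynamic random networks and their graph limits.
\emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{DS} L.~Dello Schiavo and G.~E.~Sodini. The Hellinger--Kantorovich
metric measure geometry on spaces of measures. arXiv:2503.07802.

\bibitem{DJ} P.~Diaconis and S.~Janson. Graph limits and exchangeable random
graphs. \emph{Rend. Mat. Appl.} 28 (2008).

\bibitem{Fan} K.~Fan. Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39
(1953).

\bibitem{FRW} S.~Favaro, M.~Ruggiero and S.~G.~Walker. On a Gibbs sampler based
random process in Bayesian nonparametrics. \emph{Electron. J. Stat.} 3 (2009).

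\bibitem{FR} V.~F\'eray and K.~Rivera-Lopez. Up-down chains and scaling limits:
application to permuton- and graphon-valued diffusions. arXiv:2512.20338.

\bibitem{FSS} M.~Fornasier, G.~Savar\'e and G.~E.~Sodini. Density of subalgebras
of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein
Sobolev spaces. arXiv:2209.00974.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and
Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{GHSS} F.~Garbe, J.~Hladk\'y, M.~\v Sileikis and F.~Skerman. From flip
processes to dynamical systems on graphons. \emph{Ann. Inst. Henri Poincar\'e
Probab. Stat.} 60 (2024).

\bibitem{Gnedin} A.~Gnedin. Exchangeable testing against an unknown benchmark.
arXiv:2608.04838.

\bibitem{GHKW} A.~Greven, F.~den Hollander, A.~Klimovsky and A.~Winter.
Continuum graph dynamics via population dynamics: well-posedness, duality and
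equilibria. arXiv:2311.00173.

\bibitem{LOGR} J.~Lloyd, P.~Orbanz, Z.~Ghahramani and D.~Roy. Random function
priors for exchangeable arrays with applications to graphs and relational data.
\emph{Adv. Neural Inf. Process. Syst.} 25 (2012).

\bibitem{Lovasz} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American
Mathematical Society, 2012.

\bibitem{LZ} T.~Lyons and W.~Zheng. A crossing estimate for the canonical
process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}
157--158 (1988).

\bibitem{Mosco} U.~Mosco. Composite media and asymptotic Dirichlet forms.
\emph{J. Funct. Anal.} 123 (1994).

\bibitem{NS} K.~Nowicki and T.~Snijders. Estimation and prediction for
stochastic blockstructures. \emph{J. Amer. Statist. Assoc.} 96 (2001).

\bibitem{OPST} S.~Oh, S.~Pal, R.~Somani and R.~Tripathi. Gradient flows on
graphons: existence, convergence, continuity equations. arXiv:2111.09459.

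\bibitem{Petrov} L.~Petrov. Two-parameter family of infinite-dimensional
diffusions on the Kingman simplex. \emph{Funct. Anal. Appl.} 43 (2009).

\end{thebibliography}

\end{document}
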